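\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{A sharp bound on the number of non-isomorphic induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph with no clique or independent set on more than $t$ vertices has at least $2^{c\frac nt(1+|\log(n/t^2)|)}$ non-isomorphic induced subgraphs, where $c>0$ is absolute. Up to the value of $c$, this is optimal for all $2\log n\le t\le n$. In particular, a $C$-Ramsey graph has $2^{\Omega(n/C)}$ such subgraphs, which is the sharp form of Shelah's theorem on the Erd\H{o}s--R\'enyi conjecture. For $(n,d,\lambda)$-graphs we obtain the optimal exponent $\frac{nd}{\lambda^2}\log(2+\lambda^2/d)$, again up to a constant factor.
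\end{abstract}

\section{Introduction and main results}
A basic measure of the richness of a graph $G$ is the number $\mu(G)$ of isomorphism classes of its induced subgraphs. A complete or an empty graph on $n$ vertices has $\mu(G)=n+1$. At the other extreme, M\"uller~\cite{M76} showed that almost all graphs have $\mu(G)=2^{(1-o(1))n}$, and Krivelevich and Zhukovskii~\cite{KZ25} recently studied sparse random and random regular graphs. A classical problem asks how large $\mu(G)$ must be in terms of $\hom(G)=\max\{\alpha(G),\omega(G)\}$, the order of a largest independent set or clique. Throughout, $\log$ is the binary logarithm.

The first results concerned graphs with very few induced subgraphs. Alon and Bollob\'as~\cite{AB89} and Erd\H{o}s and Hajnal~\cite{EH89} showed that $\mu(G)=o(n^2)$ forces $\hom(G)=(1-o(1))n$, and the latter paper also describes the graphs for which $\mu(G)$ is polynomial in $n$. Alon and Hajnal~\cite{AH91} proved the general bound
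\[
\log\mu(G)\ge \frac{n}{2t^{20\log(2t)}}\qquad\text{whenever }\hom(G)\le t.
\]
Call $G$ \emph{$C$-Ramsey} if $\hom(G)\le C\log n$. Erd\H{o}s and R\'enyi conjectured that such graphs satisfy $\mu(G)\ge 2^{c(C)n}$ for some $c(C)>0$. Shelah~\cite{S98} proved this, and pointed to blow-ups of Ramsey graphs as the likely extremal examples. To our knowledge, neither the right dependence on $C$, nor the right order of $\log\mu(G)$ for general $t$, was known. Our main result settles both questions.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, for all $1\le t\le n$, every $n$-vertex graph $G$ with $\hom(G)\le t$ satisfies
\[
\log\mu(G)\ge c\cdot\frac nt\left(1+\left|\log\frac n{t^2}\right|\right).
\]
\end{theorem}

Let us note some special cases. Every graph has $\mu(G)\ge 2^{cn/\hom(G)}$, so the factor $t^{20\log(2t)}$ of Alon and Hajnal can be replaced by $O(t)$. Every large $C$-Ramsey graph has $\mu(G)\ge 2^{cn/(2C)}$. More generally, the exponent has order $\frac nt\log n$ both for $t\le n^{1/2-\epsilon}$ and for $t\ge n^{1/2+\epsilon}$, while the logarithmic factor disappears at $t=\sqrt n$. The value $\sqrt n$ is also a threshold in the related problem of finding induced subgraphs with many distinct degrees; see~\cite{LP23,NT18}.

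We deduce Theorem~\ref{th:main} from the following bound, which treats cliques and independent sets separately.

\begin{theorem}\label{th:two}
There is an absolute constant $c_0>0$ such that, for all $1\le a\le t$, every $n$-vertex graph $G$ with $\hom(G)\le t$ and $\min\{\alpha(G),\omega(G)\}\le a$ satisfies
\[
\log\mu(G)\ge c_0\cdot\frac nt\log\frac{2t}a.
\]
\end{theorem}

The proofs start from a device used in~\cite{AH91,EH89,S98}: one labels a small set of vertices, and tells the other vertices apart by their neighbours in it. We use it to cut $G$ into parts whose induced subgraphs can be counted independently. Once further cuts stop paying for their labels, each vertex is almost complete or almost anticomplete to each part. The parts are then essentially sparse graphs or their complements, and we count inside them without any labels. This gives Theorem~\ref{th:two}. A weighted Erd\H{o}s--Szekeres argument across the parts supplies the additional factor $\log(n/t^2)$.

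Our next result shows that Theorem~\ref{th:main} is tight, up to the constant, in the whole range where graphs with $\hom(G)\le t$ are given by the classical bound of Erd\H{o}s~\cite{E47}.

\begin{theorem}\label{th:construction}
For all integers $n\ge2$ and $2\log n\le t\le n$, there is an $n$-vertex graph $G$ with $\hom(G)\le t$ and
\[
\log\mu(G)\le 320\cdot\frac nt\left(1+\left|\log\frac n{t^2}\right|\right).
\]
\end{theorem}

\paragraph{Application}
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all eigenvalues but the largest have absolute value at most $\lambda$. Diskin, Krivelevich, Markbreit and Zhukovskii~\cite{DKMZ25} proved that if $\lambda/d$ and $d/n$ are below suitable constants, then such a graph has an induced cycle of length $\Omega(n/d)$ and satisfies $\log\mu(G)=\Omega(n\log d/d)$. Both bounds are tight when $\lambda/d$ is a constant. For induced cycles, the optimal dependence on $\lambda$ was later found by Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM26}. We find it for $\mu(G)$.

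\begin{theorem}\label{th:spectral}
There is an absolute constant $\delta>0$ such that every $(n,d,\lambda)$-graph $G$ with $1\le d\le n/4$ and $\lambda\le\delta d$ satisfies
\[
\log\mu(G)\ge\frac1{1600}\cdot\frac{nd}{\lambda^2}\log\left(2+\frac{\lambda^2}d\right).
\]
\end{theorem}

This contains the bound on $\mu(G)$ from~\cite{DKMZ25}. For $\lambda=O(\sqrt d)$ it gives $\mu(G)=2^{\Omega(n)}$, with an exponent that does not deteriorate as $d$ grows. The blow-ups used in~\cite{DKMZ25} show that Theorem~\ref{th:spectral} is tight up to a constant factor, for every order of magnitude of $\lambda/d$ and of $\lambda^2/d$.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains the notation and the counting and partitioning tools. Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:spectral} treats pseudo-random graphs, and Section~\ref{sec:constructions} gives the matching constructions.

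\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, $G=(V,E(G))$ is a graph on $n\ge1$ vertices. The graph with no vertices counts as an induced subgraph. We put $m(G)=\log\mu(G)$. For $S\subseteq V$, we write $m(S)$, $\alpha(S)$, $\omega(S)$, $\hom(S)$, $\Delta(S)$ and $e(S)$ for the corresponding parameters of $G[S]$, where $\Delta$ is the maximum degree and $e$ is the number of edges. The function $m$ is monotone under inclusion, and is unchanged when $G$ is replaced by its complement $\overline G$. Sets of different sizes induce non-isomorphic graphs, so $m(S)\ge\log(|S|+1)$. By concavity,
\begin{equation}\label{eq:trivial}
m(S)\ge\frac{\log(x+1)}x\,|S|\qquad\text{whenever }|S|\le x.
\end{equation}
We will often use the greedy bound $|S|\le\alpha(S)(\Delta(S)+1)$. We also need one earlier result on $\mu(G)$.

\begin{thm}[Alon and Bollob\'as~\cite{AB89}]\label{th:AB}
If $0<\epsilon<10^{-21}$ and $\mu(G)\le\epsilon n^2$, then $\hom(G)\ge(1-4\epsilon)n$.
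\end{thm}

We say that $W\subseteq V$ \emph{separates} the disjoint sets $T_1,\dots,T_r\subseteq V\setminus W$ if any two vertices from different sets have different neighbourhoods in $W$.

\begin{lemma}\label{l:separate}
If $W$ separates $T_1,\dots,T_r$, then $\sum_i m(T_i)\le m(G)+|W|\log n$. If moreover $G[W]$ is connected and $\Delta(G)\le d$, where $d\ge1$, then $\sum_i m(T_i)\le m(G)+\log n+|W|\log d$.
\end{lemma}
\begin{proof}
For each $i$, fix $\mu(G[T_i])$ subsets of $T_i$ inducing pairwise non-isomorphic graphs. Choose one of them, $A_i$, for each $i$, and consider $H=G[W\cup A_1\cup\dots\cup A_r]$ together with the embedding of $G[W]$ into $H$. The set $A_i$ consists of the vertices of $H$ outside $W$ whose neighbourhood in $W$ is that of some vertex of $T_i$. Hence the pair formed by $H$ and the embedding determines the isomorphism class of each $G[A_i]$, and different choices give non-isomorphic pairs. A given $H$ admits at most $n^{|W|}$ embeddings of $G[W]$. Under the additional assumptions it admits at most $nd^{|W|-1}$, as one sees by following a spanning tree of $G[W]$.
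\end{proof}

The \emph{minority} of a vertex $w$ in a set $T$ is the smaller of the set of neighbours and the set of non-neighbours of $w$ in $T\setminus\{w\}$, with ties broken arbitrarily. A family of disjoint vertex sets is \emph{$E$-tame} if, for every vertex $w$ in its union, the minorities of $w$ in the members of the family have total size at most $E$. We have two ways of finding such families.

\begin{lemma}\label{l:tame1}
For every $E>0$ there is a set $W$ with $|W|\le n\log n/E$ such that the partition of $V\setminus W$ according to neighbourhoods in $W$ is $E$-tame.
\end{lemma}
\begin{proof}
Start with $W=\varnothing$. As long as some $w\notin W$ has minorities of total size more than $E$, add it to $W$. For each vertex in one of these minorities, the size of its class drops by a factor of at least two. This happens at most $\log n$ times to any vertex, so there are at most $n\log n/E$ steps.
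\end{proof}

In the second lemma the labels are paid for by the parts that they create.

\begin{lemma}\label{l:tame2}
Let $2\le E\le n$, and suppose that $m(S)\ge\frac54\log n$ for every $S\subseteq V$ with $|S|\ge E$.
\begin{enumerate}
\item[(a)] Either $m(G)\ge\frac{n\log n}{32E}$, or there is an $E$-tame family $T_1,\dots,T_r$ covering at least $n/2$ vertices with $\sum_i m(T_i)\le5m(G)$.
\item[(b)] If also $m(S)\ge\kappa|S|$ for every $S$ inducing maximum degree at most $E$ in $G$ or in $\overline G$, then $m(G)\ge\min\left\{\frac{n\log n}{32E},\frac{\kappa n}{20}\right\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a largest set $W$ such that $V\setminus W$ has a partition into $|W|+1$ parts, each of size at least $E$, which are separated by $W$. The empty set has this property. Let $\Sigma$ be the sum of $m(T)$ over the parts $T$. Then $\Sigma\ge\frac54(|W|+1)\log n$, so Lemma~\ref{l:separate} gives $\Sigma\le m(G)+\frac45\Sigma$. Thus $\Sigma\le5m(G)$ and $|W|+1\le4m(G)/\log n$.

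Call a part \emph{large} if it has at least $3E$ vertices. We claim that the large parts form an $E$-tame family. Otherwise, some vertex $w$ of a large part has minorities of total size more than $E$ in the large parts. Move $w$ to $W$, remove these minorities from their parts, and let their union be one new part. Each large part retains at least $(3E-1)/2\ge E$ vertices. Two vertices in different new parts are distinguished by $W$ if they come from different old parts, and by $w$ otherwise. This contradicts the choice of $W$.

At most $4E(|W|+1)\le16Em(G)/\log n$ vertices lie outside the large parts, and (a) follows. For (b), every vertex of $T_i$ has at most $E$ neighbours or at most $E$ non-neighbours in $T_i$. At least half of the vertices of $T_i$ are of the same kind, so $m(T_i)\ge\kappa|T_i|/2$. Summing gives $5m(G)\ge\kappa n/4$.
\end{proof}

Our last tool counts induced subgraphs without labelling any vertices.

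\begin{lemma}\label{l:stars}
There are absolute constants $0<c_1<1$ and $d_0$ such that the following holds for $d\ge d_0$. If $\Delta(G)\le d$ and $G$ has at least $N>0$ vertices of degree at least $d/2$, then $\mu(G)\ge\binom{q+s}q$ for some integers $q\ge c_1N/d$ and $s\ge c_1d$.
\end{lemma}
\begin{proof}
Form $Z$ by choosing each vertex of degree at least $d/2$ independently with probability $p=10^{-5}/d$. Condition on $v\in Z$. Call a neighbour $u$ of $v$ \emph{bad} if $u$ has a neighbour in $Z\setminus\{v\}$, or if more than $d/500$ neighbours of $u$ have a neighbour in $Z\setminus\{v\}$. By Markov's inequality, $u$ is bad with probability at most $pd+500pd<0.01$. Hence, with probability at least $1/2$, the vertex $v$ has no neighbour in $Z$ and at most half of its neighbours are bad. We then call $v$ a \emph{centre}, and let $Y_v$ be the set of its neighbours which are not bad.

Fix an outcome with at least $pN/2$ centres. The centres are pairwise non-adjacent. The sets $Y_v$ have size at least $d/4$ and avoid $Z$. The only centre adjacent to a vertex $u\in Y_v$ is $v$, so these sets are disjoint. Moreover, $u$ has at most $d/500$ neighbours in the other sets $Y_{v'}$ altogether.

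If $e(Y_v)\ge\frac34\binom{|Y_v|}2$, let $S_v\subseteq Y_v$ maximise $e(S)-0.7\binom{|S|}2$, and call $v$ \emph{dense}. Then $G[S_v]$ has minimum degree at least $0.7(|S_v|-1)$. Otherwise, let $S_v\subseteq Y_v$ maximise $0.8\binom{|S|}2-e(S)$, and call $v$ \emph{sparse}. Then $\Delta(S_v)\le0.8(|S_v|-1)$. In both cases, comparison with $S=Y_v$ gives $0.8\binom{|S_v|}2\ge0.05\binom{|Y_v|}2$, so $d/20\le|S_v|\le d$. By the pigeonhole principle, we can keep $q=\Omega(N/d)$ centres, all dense or all sparse, such that $y\le|S_v|\le1.01y$ for a common value $y\ge d/20$. Note that $d/500\le0.04y$.

For each kept centre choose $A_v\subseteq S_v$ with $0.99y\le|A_v|\le y$. The number of possible sizes is $s+1$, where $s=\Omega(d)$, so there are $\binom{q+s}q$ possible multisets of sizes. It remains to recover this multiset from an induced subgraph.

In the sparse case, take the subgraph induced by the kept centres and the sets $A_v$. The centre $v$ has degree exactly $|A_v|\ge0.99y$. All other vertices have degree at most $0.808y+1+0.04y<0.99y$. So the multiset is that of the $q$ largest degrees.

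In the dense case, take the subgraph induced by the sets $A_v$. Two vertices of the same set have at least $0.99y-2(0.303y+1)\ge0.3y$ common neighbours. Two vertices of different sets have at most $0.08y$. So the subgraph determines its partition into the sets $A_v$.
\end{proof}

\section{Cliques against independent sets}\label{sec:two}
In this section we prove Theorem~\ref{th:two}. By Lemma~\ref{l:tame2}, the main case is that of maximum degree $O(t)$, and we begin with it.

\begin{lemma}\label{l:sparse}
Let $D,t\ge1$. If $\alpha(G)\le t$ and $\Delta(G)\le Dt$, then $m(G)=\Omega_D\left(\frac nt\log\left(2+\frac{t^2}n\right)\right)$.
\end{lemma}
\begin{proof}
Put $k=n/t$, so that $t^2/n=t/k=n/k^2$. If $k$ is bounded in terms of $D$, then $k\log(2+n/k^2)=O_D(\log(n+1))$ and we are done. So let $k$ be large in terms of $D$.

Delete $\lceil n/2\rceil$ vertices one at a time, always choosing one of maximum current degree. By the greedy bound, each has degree at least $k/2-1\ge k/4$ when it is deleted. For $j\ge0$ let $d_j=2^{-j}Dt$, and let $N_j$ be the number of vertices whose degree at deletion lies in $(d_j/2,d_j]$. As $\sum_j2^{-j/2}<4$, there is a $j$ with $N_j\ge2^{-j/2}n/8$. Write $d=d_j$, so that $k/4\le d\le Dt$.

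Just before the first of these $N_j$ deletions, the graph has maximum degree at most $d$, and all $N_j$ vertices have degree more than $d/2$. Lemma~\ref{l:stars} gives $\mu(G)\ge\binom{q+s}q$ with
\[
q\ge\frac{c_1}8\,k\sqrt{\frac t{Dd}}\qquad\text{and}\qquad s\ge c_1d.
\]
Put $\gamma=c_1/(8D)$. Then $\min\{q,s\}\ge\gamma k$ and $\max\{q,s\}\ge\sqrt{qs}\ge\gamma k(t/k)^{1/4}$. With $u=\lfloor\gamma k\rfloor\ge\gamma k/2$, we obtain
\[
m(G)\ge u\log\left(1+\frac{\max\{q,s\}}u\right)\ge u\log\left(1+\max\{1,(t/k)^{1/4}\}\right)\ge\frac u4\log\left(2+\frac tk\right).\qedhere
\]
\end{proof}

This already settles the case where $t$ is close to $n$.

\begin{lemma}\label{l:large}
There is an absolute constant $c_2>0$ such that, if $\hom(G)\le t$ and $n\le t^{3/2}$, then $m(G)\ge c_2\frac nt\log t$.
\end{lemma}
\begin{proof}
We may assume that $t$ is large, since $m(G)\ge1$, and that $n>2t$, by~\eqref{eq:trivial}. Let $E=2t$. By Theorem~\ref{th:AB}, every set $S$ with $|S|\ge E$ satisfies $\mu(G[S])>10^{-22}E^2\ge t^{15/8}\ge n^{5/4}$. If $S$ induces maximum degree at most $E$ in $G$ or in $\overline G$, then Lemma~\ref{l:sparse} gives $m(S)=\Omega(|S|\log t/t)$, because $t^2/|S|\ge\sqrt t$. Now apply Lemma~\ref{l:tame2}(b).
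\end{proof}

Fix $D_0=\max\{1,5/c_2\}$. Applying Lemma~\ref{l:large} to subsets of size $\lceil D_0t\rceil$, we see that if $t$ is large and $\hom(G)\le t$, then
\begin{equation}\label{eq:pay}
m(S)\ge5\log t\qquad\text{for every $S\subseteq V$ with }|S|\ge D_0t.
\end{equation}

When $n$ is of order $t^2$, Lemma~\ref{l:sparse} gains no logarithmic factor, and disjoint unions of cliques show that it cannot. We next prove that large cliques are the only obstruction.

\begin{lemma}\label{l:clique}
Let $D\ge1$ and $1\le a\le t$. If $\alpha(G)\le t$, $\omega(G)\le a$ and $\Delta(G)\le Dt$, then $m(G)=\Omega_D\left(\frac nt\log\frac{2t}a\right)$.
\end{lemma}
\begin{proof}
Put $k=n/t$ and $B=2+t/k$. The greedy bound gives $k\le2Dt$. Let $C$ be large in terms of $D$. We may assume that $t$ is large in terms of $C$ and $D$, as otherwise $n$ is bounded and $m(G)\ge1$ suffices. If $B\ge t^{0.01}$ or $t/a\le CB$, then $\log(2t/a)=O_D(\log B)$ and Lemma~\ref{l:sparse} applies. So assume that
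\[
B<t^{0.01}\qquad\text{and}\qquad a<u:=\frac t{CB}.
\]
Then $k\ge t^{0.99}$ and $n\le t^3$. It suffices to show that $m(G)\ge k\log t$. Suppose that this fails.

As long as at least $n/2$ vertices remain, choose a remaining vertex $w_i$ whose set $Y_i$ of remaining neighbours has size at least $k/4$, and remove $Y_i\cup\{w_i\}$. The greedy bound guarantees such a vertex. There are at most $4t$ steps, so $\sum_i|Y_i|\ge n/2-4t\ge n/3$. The set $W$ of all $w_i$ separates the sets $Y_i$, and
\begin{equation}\label{eq:budget}
m(G)+|W|\log n\le k\log t+12t\log t\le14Dt\log t.
\end{equation}

If $\alpha(Y_i)\le u$, then $\hom(Y_i)\le u$ and $|Y_i|\le Dt\le u^{3/2}$. Lemma~\ref{l:large} then gives $m(Y_i)\ge c_2|Y_i|\log t/(2u)$. By Lemma~\ref{l:separate} and~\eqref{eq:budget}, these sets $Y_i$ have total size at most
\[
\frac{28Dtu}{c_2}\le\frac{28Dn}{c_2C}\le\frac n{12}.
\]
The other sets $Y_i$ therefore cover at least $n/4$ vertices, and there are at least $k/(4D)$ of them. Choose in each an independent set $I_i$ of size at least $u$, and let $U=\bigcup_iI_i$. Then $|U|\ge ku/(4D)\ge t^{1.97}$.

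Let $K=t^{0.1}$. As long as some $z\in U$ has neighbours in at least $K$ of the sets $I_i\cap U$, mark one neighbour of $z$ in each of these sets, and remove $z$ and all its neighbours from $U$. Two vertices marked in the same step are distinguished by $W$. Two vertices marked in different steps are distinguished by the vertex $z$ of the earlier step. Apply Lemma~\ref{l:separate} to the marked vertices, viewed as singletons. If there are $j$ steps, then~\eqref{eq:budget} gives
\[
jK\le14Dt\log t+3j\log t,
\]
and so $j\le t^{0.91}$. Each step removes at most $2Dt$ vertices, so the final set $U$ has at least $t^{1.97}/2$ vertices.

Each vertex of $U$ now has neighbours in fewer than $K$ of the sets $I_i\cap U$, and none in its own. Select each of these sets independently with probability $1/(2K)$. Keep those vertices of the selected sets which have no neighbour in a selected set. They form an independent set of expected size at least $|U|/(4K)>t$, a contradiction.
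\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
By passing to the complement, we may assume that $\omega(G)\le a$. We may also assume that $t$ is large, since otherwise $n$ is bounded by Ramsey's theorem. Write $L=\log(2t/a)$, so that $1\le L\le2\log t$.

Suppose first that $n\le t^4$, and let $E=D_0t$. If $n\le E$, the result follows from~\eqref{eq:trivial}. Otherwise, the hypothesis of Lemma~\ref{l:tame2} holds by~\eqref{eq:pay}. If $S$ induces maximum degree at most $E$ in $G$, then $m(S)=\Omega(|S|L/t)$ by Lemma~\ref{l:clique}. If $S$ induces maximum degree at most $E$ in $\overline G$, then $|S|\le a(E+1)\le2D_0at$, and Lemma~\ref{l:sparse} applied to $\overline G[S]$ gives the same bound. By Lemma~\ref{l:tame2}(b), there is an absolute constant $0<c_3\le1$ such that $m(G)\ge c_3nL/t$ whenever $n\le t^4$.

We now fix $a$ and $t$, and prove by induction on $n$ that
\begin{equation}\label{eq:induction}
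m(G)\ge\frac{c_3nL}{2t}+2\log n\qquad\text{for all }n\ge t^2.
\end{equation}
For $t^2\le n\le t^4$ this follows from the first part, because $c_3t/2\ge8\log t$. Let $n>t^4$. Some vertex $w$ has at least $n/(10t)$ neighbours and at least $n/(10t)$ non-neighbours. Indeed, otherwise half of the vertices induce maximum degree less than $n/(10t)$ in $G$ or in $\overline G$, and the greedy bound gives $\hom(G)>t$. Let $w$ have $n_1$ neighbours and $n_2$ non-neighbours. Then $n_1,n_2\ge t^2$ and $n_1n_2\ge n^2/(30t)\ge n^{7/4}/30$. Lemma~\ref{l:separate} with $W=\{w\}$ and the induction hypothesis give
\[
m(G)\ge\frac{c_3(n-1)L}{2t}+2\log(n_1n_2)-\log n\ge\frac{c_3nL}{2t}+\frac52\log n-11.
\]
Since $n$ is large, this proves~\eqref{eq:induction}.
\end{proof}

\section{Graphs without large homogeneous sets}\label{sec:main}
We now deduce Theorem~\ref{th:main}. For $h>0$, call a set $S$ \emph{$h$-rich} if
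\[
2^{-\omega(S)/h}+2^{-\alpha(S)/h}\le1.
\]
Call two disjoint sets a \emph{pure pair} if all or none of the possible edges between them are present. The definition of richness is designed for the following weighted form of the argument of Erd\H{o}s and Szekeres~\cite{ES35}.

\begin{lemma}\label{l:ES}
Let $S_1,\dots,S_j$ be disjoint $h$-rich sets, every two of which form a pure pair, and let $S$ be their union. Then $j+1\le2^{(\alpha(S)+\omega(S))/h}$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $\sigma=\alpha(S)+\omega(S)$. Suppose that $j_1$ of the sets $S_2,\dots,S_j$ are complete to $S_1$, and that the other $j_2$ are anticomplete to it. The union of the former has clique number at most $\omega(S)-\omega(S_1)$. The union of the latter has independence number at most $\alpha(S)-\alpha(S_1)$. Therefore
\[
j+1=(j_1+1)+(j_2+1)\le2^{(\sigma-\omega(S_1))/h}+2^{(\sigma-\alpha(S_1))/h}\le2^{\sigma/h}.\qedhere
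\]
\end{proof}

Theorem~\ref{th:two} says precisely that sets with few induced subgraphs are rich.

\begin{lemma}\label{l:rich}
If $S$ is not $h$-rich, then $m(S)\ge c_0|S|/h$.
\end{lemma}
\begin{proof}
We may assume that $S\ne\varnothing$. Let $x\ge y$ be the two numbers $\alpha(S)$ and $\omega(S)$, and let $z=y/(2x)\le1/2$. Suppose that $x/h\ge\log(1/z)$. Then $2^{-x/h}\le z$. Also $y/h\ge2z$, so $2^{-y/h}\le4^{-z}\le1-z$ by convexity. Thus $S$ is $h$-rich, a contradiction. Hence $\log(2x/y)/x>1/h$, and Theorem~\ref{th:two} applies.
\end{proof}

\begin{lemma}\label{l:amplify}
Let $E\ge1$ and $\hom(G)\le t$. Suppose that $T_1,\dots,T_r$ is an $E$-tame family covering at least $n/2$ vertices with $\sum_im(T_i)\le5m(G)$. Then
\[
m(G)\ge\frac{c_0}{80}\cdot\frac nt\log\frac n{128tE}.
\]
\end{lemma}
\begin{proof}
Let $h=c_0n/(20m(G))$. As long as what remains of some $T_i$ is $h$-rich, remove from it the union of a largest clique $A$ and a largest independent set $B$. Call $A\cup B$ a \emph{block}. It has at most $2t$ vertices, and $2^{-|A|/h}+2^{-|B|/h}\le1$. By Lemma~\ref{l:rich}, at most $(h/c_0)\sum_im(T_i)\le n/4$ vertices of the family remain at the end. So there are at least $n/(8t)$ blocks.

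Select each block independently with probability $p=1/(8E)$. Discard a vertex $w$ of a selected block if another selected block meets one of the minorities of $w$ in the sets $T_i$. Given that its own block is selected, $w$ is discarded with probability at most $pE=1/8$. By Markov's inequality, a selected block retains at least half of $A$ and at least half of $B$ with probability at least $1/2$. In that case its retained vertices form an $(h/2)$-rich set. Hence some outcome yields at least $n/(128tE)$ such sets.

Every retained vertex is complete or anticomplete to every other selected block, since that block lies in a single $T_i$ and avoids the minority there. So, for any two of our sets, the adjacency matrix between them has constant rows and constant columns. They therefore form a pure pair. Lemma~\ref{l:ES} now gives $4t/h\ge\log(n/(128tE))$, which is the required bound.
\end{proof}

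\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $t\ge\sqrt n$. Remove disjoint cliques of size more than $\sqrt n$ for as long as possible. Their union has independence number at most $\sqrt n$, and the rest of the graph has clique number at most $\sqrt n$. One of these two sets has at least $n/2$ vertices. Theorem~\ref{th:two} with $a=\sqrt n$ gives
\[
m(G)\ge\frac{c_0n}{2t}\log\frac{2t}{\sqrt n}\ge\frac{c_0}4\cdot\frac nt\left(1+\log\frac{t^2}n\right).
\]

Now let $t<\sqrt n$, and put $M=n/t^2$. Theorem~\ref{th:two} with $a=t$ gives $m(G)\ge c_0n/t$. We may thus assume that $M$, and hence $n$, exceeds a large constant. We must show that $m(G)=\Omega(\frac nt\log M)$.

If $t\ge n^{1/4}$, let $E=D_0t$. By~\eqref{eq:pay}, Lemma~\ref{l:tame2}(a) applies. In its first outcome $m(G)=\Omega(\frac nt\log n)$. In its second outcome, Lemma~\ref{l:amplify} gives $m(G)\ge\frac{c_0}{80}\cdot\frac nt\log\frac M{128D_0}$. Either bound suffices.

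If $t<n^{1/4}$, apply Lemma~\ref{l:tame1} with $E=\sqrt n$. We obtain a set $W$ with $|W|\le\sqrt n\log n\le n/2$ which separates an $E$-tame partition $T_1,\dots,T_r$ of $V\setminus W$. Since $m(G)\ge c_0n^{3/4}$, Lemma~\ref{l:separate} gives
\[
\sum_im(T_i)\le m(G)+\sqrt n\log^2n\le2m(G).
\]
As $n/(tE)\ge n^{1/4}$, Lemma~\ref{l:amplify} yields $m(G)=\Omega(\frac nt\log n)$.
\end{proof}

\section{Pseudo-random graphs}\label{sec:spectral}
Here we use the second bound of Lemma~\ref{l:separate}. We also use the inequality of Alon and Milman~\cite{AM85}: in an $(n,d,\lambda)$-graph, at least $(d-\lambda)|S|(n-|S|)/n$ edges leave any vertex set $S$.

\begin{proof}[Proof of Theorem~\ref{th:spectral}]
Let $A$ be the adjacency matrix of $G$. From $\operatorname{tr}A^2=nd$ we get $\lambda^2\ge d(n-d)/(n-1)\ge3d/4$. Put $k=2\lambda^2/d\ge3/2$ and $x=d/k$. Then $d\ge x\ge1/(2\delta^2)$, so $x$ may be assumed large.

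Write $d(u,v)$ for the number of common neighbours of $u$ and $v$, with $d(v,v)=d$. Let $J$ be the all-ones matrix and $P=A-\frac dnJ$. Then $\|P\|\le\lambda$ and $P^2=A^2-\frac{d^2}nJ$, so for every $v$,
\[
\sum_u\left(d(u,v)-\frac{d^2}n\right)^2=\|P^2e_v\|^2\le\lambda^2\|Pe_v\|^2\le\lambda^2d.
\]
As $d^2/n\le d/4$, at most $16\lambda^2/d=8k$ vertices $u$ have $d(u,v)>d/2$.

We first grow a connected set $W_1$ from a single vertex. Let $V'$ consist of $W_1$ and its neighbours, and let $R=V\setminus V'$. By the Alon--Milman inequality, some vertex of $V'$ has at least $d|R|/(2n)$ neighbours in $R$. Add it to $W_1$ and repeat. After at most $\lceil10n/d\rceil$ steps we have $|R|\le n/100$ and $|W_1|\le11n/d$. At this point at least $0.9n$ vertices have at least $0.9d$ neighbours in $V'$. Call these vertices \emph{typical}.

Form $W_2\subseteq V'$ by choosing each vertex independently with probability $p=5\ln x/d$. Then $W=W_1\cup W_2$ is connected. Let $v$ be typical. It has no neighbour in $W_2$ with probability at most $e^{-0.9pd}\le x^{-4}$. If $d(u,v)\le d/2$, then at least $0.4d$ vertices of $V'$ are adjacent to $v$ but not to $u$. So $u$ and $v$ have the same non-empty neighbourhood in $W_2$ with probability at most $p\,d(u,v)e^{-0.4pd}=p\,d(u,v)x^{-2}$. Since $\sum_ud(u,v)=d^2$, the expected number of vertices having the same non-empty neighbourhood in $W_2$ as $v$ is at most
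\[
8k+pd^2x^{-2}=8k+\frac{5k\ln x}x\le9k.
\]
Partition $V$ according to neighbourhoods in $W_2$. By the above, each typical vertex lies in a class of size at most $100k$ with probability at least $0.9$. By Markov's inequality, there is an outcome in which at least $n/2$ vertices lie in such classes and $|W_2|\le2pn$. Then $|W|\le21(n/d)\ln x\le n/4$.

Remove $W$ from these classes. By Lemma~\ref{l:separate} and~\eqref{eq:trivial},
\[
m(G)\ge\frac{n\log(2k)}{400k}-\log n-|W|\log d.
\]
We have $\log n\le(n/d)\log d$ and $\log d=\log x+\log k\le\log x\cdot\log(2k)$. So the subtracted terms add up to at most
\[
\frac{22\ln x\log x}x\cdot\frac{n\log(2k)}k\le\frac{n\log(2k)}{800k},
\]
provided that $\delta$ is small. The theorem follows, since $2k\ge2+\lambda^2/d$.
\end{proof}

\section{Constructions}\label{sec:constructions}
For graphs $R$ and $K$, the \emph{lexicographic product} $R[K]$ is obtained by replacing each vertex of $R$ by a copy of $K$, and each edge of $R$ by a complete bipartite graph between the two copies. An induced subgraph of $R[K]$ is determined up to isomorphism by the isomorphism classes of its intersections with the copies. Hence
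\begin{equation}\label{eq:lex}
\hom(R[K])\le\hom(R)\hom(K)\qquad\text{and}\qquad m(R[K])\le|V(R)|\,m(K).
\end{equation}
A disjoint union of $q$ cliques of size $s$ has exactly $\binom{q+s}q$ non-isomorphic induced subgraphs. We also use the theorem of Erd\H{o}s~\cite{E47} that, for every $r\ge2$, some $r$-vertex graph $R$ has $\hom(R)\le2\log r$.

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Since $\hom$ and $m$ are monotone, it is enough to find a suitable graph on at least $n$ vertices.

If $t\ge\sqrt n$, let $G$ be a disjoint union of $q=\lceil n/t\rceil\le t$ cliques of size $t$. Then $\hom(G)\le t$ and
\[
m(G)\le q\log\left(e\left(1+\frac tq\right)\right)\le\frac{2n}t\log\frac{2et^2}n\le\frac{5n}t\left(1+\log\frac{t^2}n\right).
\]

Now let $t<\sqrt n$, and put $\ell=1+\log(n/t^2)$. If $t<40\ell$, take an $n$-vertex graph with $\hom(G)\le2\log n\le t$. It has $m(G)\le n\le40n\ell/t$. Otherwise, let $s=\lfloor t/(40\ell)\rfloor\ge t/(80\ell)$ and $r=\lceil n/s^2\rceil$. Then $2\le r\le2n/s^2\le6400\ell^22^\ell$, so $\log r\le16\ell$. Let $R$ be an $r$-vertex graph with $\hom(R)\le2\log r$, and let $K$ be a disjoint union of $s$ cliques of size $s$. The graph $G=R[K]$ has at least $n$ vertices. By~\eqref{eq:lex},
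\[
\hom(G)\le32\ell s\le t\qquad\text{and}\qquad m(G)\le2rs\le\frac{4n}s\le\frac{320n\ell}t.\qedhere
\]
\end{proof}

Finally, we check that Theorem~\ref{th:spectral} is tight, using the construction from~\cite{DKMZ25}. Fix integers $d'\ge3$ and $k\ge1$. By Friedman's theorem~\cite{F08}, there is an $(n',d',3\sqrt{d'})$-graph $R$ for every large even $n'$. Let $K$ be the edgeless graph on $k$ vertices. The non-zero eigenvalues of $R[K]$ are those of $R$ multiplied by $k$. So $R[K]$ is an $(n,d,\lambda)$-graph with $n=kn'$, $d=kd'$ and $\lambda=3k\sqrt{d'}$. Here $\lambda/d=3/\sqrt{d'}$ and $\lambda^2/d=9k$ can be chosen independently, and~\eqref{eq:lex} gives
\[
m(R[K])\le\frac nk\log(k+1)\le\frac{9nd}{\lambda^2}\log\left(2+\frac{\lambda^2}d\right).
\]

\end{document}
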